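\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{specification}[theorem]{Specification}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rp}{\mathbb{R}_{\geqslant 0}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Mfrak}{\mathfrak{M}}
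\newcommand{\Dfrak}{\mathfrak{D}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\zz}{\mathsf{z}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Singularities of mapping spaces with fixed target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spaces of stable maps to a fixed smooth projective variety satisfy Murphy's law if and only if the variety has dimension at least two. We then show that every toric monoid is the basic monoid of a logarithmic map to a target of rank two, which answers a question of Corrigan--Nabijou--Simms. The resulting toric singularities all occur at logarithmically smooth points of spaces of stable logarithmic maps to the plane relative two lines. When the genus is bounded no single target rank is enough, and we find the exact rank required.
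\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent Let $X$ be a smooth connected projective variety over $\CC$. As the genus and curve class vary, stable maps to $X$ form a Deligne--Mumford stack
\[ \Mbar(X)=\bigsqcup_{g,\beta}\Mbar_g(X,\beta). \]
A simple normal crossings divisor $D\subseteq X$ likewise gives a stack $\Mbar(X|D)$ of stable logarithmic maps \cite{GS,Chen,AC}. In the known universality theorems for these spaces, the target is chosen after the singularity. We determine what happens when the target is chosen first.

\subsection{Stable maps} Two pointed schemes or Deligne--Mumford stacks of finite type over $\CC$ have the same \textbf{singularity type} if their completed local rings become isomorphic after adjoining formal variables. By Artin approximation, this is the equivalence relation generated by smooth morphisms. A space satisfies \textbf{Murphy's law} if it exhibits the singularity type of every closed point of $Y_\CC$, for every scheme $Y$ of finite type over $\Z$.

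Vakil proved Murphy's law for maps to projective space, with the dimension of the projective space allowed to vary \cite{Vakil}. The following result decides every individual target.

\begin{customthm}{W}[Theorems~\ref{thm: murphy} and \ref{thm: curves}]\label{thm: W}
The space $\Mbar(X)$ satisfies Murphy's law if and only if $\dim X\geqslant 2$. If $\dim X\leqslant 1$ then $\Mbar(X)$ is generically reduced.
\end{customthm}

There is no positivity hypothesis: $X$ may be Calabi--Yau, abelian or hyperbolic. We do not know of an earlier proof even for $X=\PP^2$. Our source curves are reducible whereas Vakil's are smooth, so neither theorem contains the other.

\subsection{Target rank} The space $\Mbar(X|D)$ is virtually smooth over the space of logarithmic maps to the Artin fan, and the latter has toric singularities \cite{AW}. These \textbf{virtual singularities} are described by the basic monoids of tropical types.

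Corrigan, Nabijou and Simms show that every toric monoid arises from a tropical type of map to an orthant $\Rp^n$, where $n$ is the number of relations in a suitable presentation. They also show that $n=1$ is insufficient \cite[Theorems~B and D]{CNS}. They ask whether a single value of $n$ works for all monoids \cite[Question~C]{CNS}. It does.

\begin{customthm}{X}[Theorem~\ref{thm: rank two}]\label{thm: X}
Every toric monoid is the basic monoid of a representable tropical type of map to $\Rp^2$. For a monoid of rank $\rho\geqslant 1$ with $k$ extremal rays, the type can be taken to have genus $(k-1)(\rho-1)$.
\end{customthm}

The genus is forced to grow. If it is bounded, the necessary target rank is the rank of the monoid.

\begin{customthm}{Y}[Theorem~\ref{thm: bounded genus}]\label{thm: Y}
Fix $\rho\geqslant 3$, $g\geqslant 0$ and $n\geqslant 1$. Representable tropical types of map to $\Rp^n$ of genus at most $g$ realise all toric monoids of rank $\rho$ if and only if $n\geqslant\rho$.
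\end{customthm}

\subsection{Actual singularities} A virtual singularity need not be visible on $\Mbar(X|D)$, since a map to the Artin fan may have no lift to $X$, or only obstructed lifts. Our types avoid both problems. Let $H_1,H_2\subseteq\PP^r$ be distinct hyperplanes.

\begin{customthm}{Z}[Theorem~\ref{thm: lifting}]\label{thm: Z}
Fix $r\geqslant 2$. For every toric monoid $P$ there is a point with basic monoid $P$ at which $\Mbar(\PP^r|H_1+H_2)$ is logarithmically smooth. Every marking can be taken to have contact order $(1,0)$ or $(0,1)$.
\end{customthm}

Such a point has the singularity type of the origin in $\Spec\CC[P]$, and is a limit of maps from smooth curves. For $r=2$, the logarithmic compactifications of the spaces of plane curves transverse to two lines therefore exhibit every toric singularity.

\subsection{Strategy} As in \cite{Vakil}, the singularities in Theorem~\ref{thm: W} originate in Mn\"ev's theorem on line arrangements. Vakil transports them through branched covers and surfaces of general type. We use contracted components instead. It is well known that a contracted component of positive genus obstructs the smoothing of a stable map \cite{VakilElliptic,DW,ES}. We use this obstruction scheme-theoretically, to force several curves to keep a common point under deformation. This settles the case of $\PP^2$.

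For general $X$ we pull the arrangement back to a complete intersection surface, and prove that each deformation of the pullback is again a pullback.

Theorem~\ref{thm: X} uses a trivalent vertex which adds two coordinates. Chaining such vertices, we compute each extremal ray of a monoid from a lattice basis. The lower bound in Theorem~\ref{thm: Y} holds because the branches of a tree communicate only through the $n$ coordinates of the vertex where they meet. For Theorem~\ref{thm: Z}, the only obstruction to lifting is a condition in the Jacobian of the source. We solve it transversely by varying the logarithmic structure at the nodes.

\subsection{Outlook} Two questions are left open by these results.\medskip

\noindent\textbf{Problem 0.1.} Classify the singularities of $\Mbar(\PP^1)$.

Theorem~\ref{thm: W} excludes generically non-reduced components, but says nothing about embedded ones.\medskip

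\noindent\textbf{Problem 0.2.} Find the least genus in which a given monoid appears with target $\Rp^2$.

For fixed $\rho\geqslant 3$, Theorem~\ref{thm: X} and inequality \eqref{eqn: bound} show that the worst case grows linearly in $k$.

\subsection{Outline} Section~\ref{sec: configurations} treats ordinary stable maps and proves Theorem~\ref{thm: W}. Section~\ref{sec: monoids} is combinatorial and independent of Section~\ref{sec: configurations}; it contains Theorems~\ref{thm: X} and \ref{thm: Y}. Section~\ref{sec: lifting} lifts the types of Theorem~\ref{thm: X} to projective space.

\section{Configurations}\label{sec: configurations}

\noindent Throughout this section $A$ denotes an Artinian local $\CC$-algebra with residue field $\CC$ and maximal ideal $\mathfrak{m}$. The singularity type of a prorepresentable deformation functor is that of its ring. It is preserved by smooth morphisms of functors.

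\begin{definition}
A \textbf{configuration} $\Zcal$ in $X$ consists of finitely many distinct points $z_i\in X$, finitely many smooth connected projective curves $C_j\subseteq X$, and a set of pairs $(i,j)$ with $z_i\in C_j$, called \textbf{incidences}. It is \textbf{connected} if the bipartite graph of incidences is connected. The functor $\Def(\Zcal)$ parametrises sections $z_i^A$ of $X_A$ and flat embedded deformations $C_j^A\subseteq X_A$ such that $z_i^A\subseteq C_j^A$ for every incidence.
\end{definition}

Intersections which are not recorded as incidences impose no conditions.

\subsection{Ghosts} We first show that stable maps can model any connected configuration.

\begin{lemma}\label{lem: ghost}
Let $f\colon C\to X$ be a stable map and let $G\subseteq C$ be a smooth contracted component, meeting the rest of $C$ at $x_1,\ldots,x_k$. Suppose that
\[ h^0(G,\OO_G(x_1+\ldots+x_k))=1 \]
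and that $df$ is nonzero on the other branch at each $x_j$. Then in every deformation of $f$ over $A$, the smoothing parameters of $x_1,\ldots,x_k$ vanish.
\end{lemma}

\begin{proof}
We induct on the length of $A$. Choose $0\neq\epsilon\in\mathfrak{m}$ with $\epsilon\mathfrak{m}=0$ and set $A'=A/(\epsilon)$. By induction the smoothing parameters $t_1,\ldots,t_k$ lie in $(\epsilon)$. Hence $G$ extends to a smooth subcurve $G_{A'}\subseteq C_{A'}$.

Let $u$ be a regular function near $f(G)\in X$. The restriction of $f_A^\star u$ to $G_{A'}$ is a constant in $A'$. Subtracting a lift of this constant gives a function $\varphi$ on a neighbourhood of $G$ in $C_A$. By flatness we have $\varphi=\epsilon\psi$ on the open set $G\setminus\{x_1,\ldots,x_k\}$, for a regular function $\psi$ on the same open subset of the central fibre.

The completed local ring of $C_A$ at $x_j$ is $A[[x,y]]/(xy-t_j)$, where $x$ is a coordinate on $G$. Expand
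\[ \varphi=\sum_{l\geqslant 0}a_lx^l+\sum_{l\geqslant 1}b_ly^l. \]
Substituting $y=t_j/x$ and using $t_j^2=0$, we obtain in $A((x))$ the identity
\[ \epsilon\psi=b_1t_jx^{-1}+\sum_{l\geqslant 0}a_lx^l. \]
Thus $\psi$ has at worst simple poles at the $x_j$. By hypothesis it is constant, and so $b_1t_j=0$ at every node. Given $j$, choose $u$ with nonzero derivative along the other branch at $x_j$. Then $b_1$ is a unit and $t_j=0$.
\end{proof}

\begin{proposition}\label{prop: model}
For every connected configuration $\Zcal$ in $X$ containing a curve, the singularity type of $\Def(\Zcal)$ appears on $\Mbar(X)$.
\end{proposition}

\begin{proof}
For each $i$ take a smooth curve $G_i$ of large genus, with one general point $x_{ij}$ for each incidence $(i,j)$. Then $h^0(\OO_{G_i}(\Sigma_jx_{ij}))=1$. In the disjoint union of the $G_i$ and $C_j$, glue $x_{ij}\in G_i$ to $z_i\in C_j$. Contracting $G_i$ to $z_i$ defines a stable map $f$.

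By Lemma~\ref{lem: ghost}, every deformation of $f$ is glued from deformations of its pointed components. The deformation of $G_i$ maps into an affine open set, so is contracted to a section $z_i^A$. The deformation of $C_j$ remains embedded. The gluing conditions say exactly that the incidences persist. Therefore
\[ \Def(f)=\Def(\Zcal)\times\prod_i\Def(G_i,(x_{ij})_j) \]
and the last factors are smooth.
\end{proof}

\subsection{Arranging the lines} An \textbf{arrangement} is a configuration in $\PP^2$ whose curves are distinct lines. An incidence scheme parametrises arrangements with prescribed incidences and non-incidences, in which four of the points form the standard frame. We use the scheme-theoretic form of Mn\"ev's theorem.

\begin{theorem}[\cite{Mnev}, {\cite[Section~3]{Vakil}}, \cite{LV}]\label{thm: mnev}
The disjoint union of the incidence schemes satisfies Murphy's law.
\end{theorem}

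Non-incidence is an open condition, and releasing the frame multiplies the scheme by $\mathrm{PGL}_3$. Forgetting a point incident with fewer than two lines is a smooth morphism. Hence any prescribed singularity type over $\Z$ is that of $\Def(\Lcal_0)$, for an arrangement $\Lcal_0$ in which each point is incident with at least two lines. We may assume that $\Lcal_0$ contains a line.

\begin{specification}\label{spec: arrangement}
Enlarge $\Lcal_0$ to an arrangement $\Lcal$ by adding the following, with only the incidences indicated.
\begin{itemize}
\item Three general lines $l_1,l_2,l_3$ and their three pairwise intersection points.
\item For each line $l$ of $\Lcal_0$, the point $l\cap l_1$ and the line $l'$ joining it to $l_2\cap l_3$.
\end{itemize}
\end{specification}

Each addition either moves freely or is determined by earlier data, so the singularity type is unchanged. Every other line of $\Lcal$ shares an incident point with $l_1$.

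Let $\Def^0(\Lcal)$ be the subfunctor on which $l_1,l_2,l_3$ stay constant. Since $\mathrm{PGL}_3$ is transitive on triangles, it too has the prescribed singularity type.

\subsection{Pulling back} Suppose that $\dim X=s+2$ with $s\geqslant 0$. Fix a very ample line bundle $L$ with $H^p(X,L^k)=0$ for all $p,k>0$. Together with Kodaira vanishing this gives
\begin{equation}\label{eqn: vanishing}
H^p(X,L^k)=0\qquad\text{for } 0<p<s+2 \text{ and } k\neq 0.
\end{equation}
For $a\in\{1,\ldots,s\}$ put $m_a=2^a$ and choose a general $D_a\in|L^{m_a}|$. Then
\[ S=D_1\cap\ldots\cap D_s \]
is a smooth connected surface; if $s=0$ then $S=X$. Choose $m_0>2^{s+1}$ so large that $N=L^{m_0}|_S$ has $H^1(S,N)=0$.

Three general sections of $L^{m_0}$ define a finite morphism $\pi\colon S\to\PP^2$. Compose it with a general projective transformation. By Kleiman transversality, $\pi$ is then \'etale over the points of $\Lcal$, and the preimages of the lines are smooth. They are connected because they are ample.

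Let $\Zcal$ be the configuration in $X$ formed by these curves and \emph{all} preimages of the points of $\Lcal$, with the induced incidences. It is connected. Choose coordinates so that
\[ \pi=[u_1:u_2:u_3],\qquad C_i=\pi^{-1}(l_i)=V(u_i)\quad\text{for } i\in\{1,2,3\}. \]
Let $D_0\in|L^{m_0}|$ be the divisor of a section extending $u_1$, so that $C_1=D_0\cap\ldots\cap D_s$. Write $\Hilb(Y)$ for the functor of embedded deformations of $Y\subseteq X$.

\begin{lemma}\label{lem: ci}
The functors $\Hilb(D_a)$ are smooth, and intersection defines a smooth morphism
\[ \Hilb(D_0)\times\ldots\times\Hilb(D_s)\to\Hilb(C_1). \]
\end{lemma}

\begin{proof}
Since $L^{m_a}$ has no higher cohomology, $\Hilb(D_a)$ is smooth over the Picard scheme of $X$, which is smooth. It remains to prove surjectivity on tangent spaces. The tangent map is the direct sum of the restrictions
\[ H^0(D_a,L^{m_a})\to H^0(C_1,L^{m_a}). \]
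For $J\subseteq\{0,\ldots,s\}\setminus\{a\}$ write $m_J=\Sigma_{b\in J}m_b$. By the Koszul resolution of $C_1$ in $D_a$, it is enough to show that $H^p(D_a,L^{m_a-m_J})=0$ whenever $p=|J|\geqslant 1$. This group sits in an exact sequence between
\[ H^p(X,L^{m_a-m_J})\qquad\text{and}\qquad H^{p+1}(X,L^{-m_J}). \]
We have $p\leqslant s$, and our choice of degrees guarantees $m_a\neq m_J$. Both groups vanish by \eqref{eqn: vanishing}.
\end{proof}

Let $F_1$ parametrise a deformation of $\Zcal$ together with deformations $D_0^A,\ldots,D_s^A$ whose intersection is $C_1^A$. By Lemma~\ref{lem: ci}, the morphism $F_1\to\Def(\Zcal)$ is smooth. For an element of $F_1(A)$ we set
\[ S_A=D_1^A\cap\ldots\cap D_s^A,\qquad N_A=\OO(D_0^A)|_{S_A}. \]
Then $S_A$ is smooth over $A$, and $N_A$ has a canonical section $u_1^A$ cutting out $C_1^A$.

\begin{lemma}\label{lem: surface}
Every curve of the deformed configuration is a relative Cartier divisor on $S_A$.
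\end{lemma}

\begin{proof}
Put $e=L^2\cdot S$, and let $C^A\neq C_1^A$ be one of the curves. It shares $m_0^2e$ disjoint sections with $C_1^A$. For $a\geqslant 1$, the equation of $D_a^A$ restricts to a section of a line bundle of degree $m_am_0e$ on $C^A$ which vanishes along all of them. Since $m_a<m_0$ this section is zero. Hence $C^A\subseteq S_A$. It is flat over $A$ with Cartier central fibre, so is a relative Cartier divisor.
\end{proof}

\begin{lemma}\label{lem: pencil}
Take three distinct lines of $\Lcal$ incident with a point $p$. Let the corresponding deformed curves be cut out on $S_A$ by sections $v,v',v''$ of line bundles $M,M',M''$. Then there are isomorphisms $\alpha\colon M\to M''$ and $\beta\colon M'\to M''$ with
\[ v''=\alpha v+\beta v'. \]
\end{lemma}

\begin{proof}
Let $Z$ be the union of the sections $z^A$ for $z\in\pi^{-1}(p)$. It is contained in $V(v,v')$. Both are finite \'etale over $A$ with the same central fibre, so they coincide. The Koszul complex gives
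\[ 0\to M''\otimes(M\otimes M')^{-1}\to(M''\otimes M^{-1})\oplus(M''\otimes M'^{-1})\to I_Z\otimes M''\to 0. \]
The first term is a deformation of $N^{-1}$, so has no $H^1$ by Kodaira vanishing. Since $v''$ vanishes on $Z$, we obtain homomorphisms $\alpha,\beta$ with $v''=\alpha v+\beta v'$. Modulo $\mathfrak{m}$ they are constants, and these are nonzero because the three lines are distinct. Hence $\alpha$ and $\beta$ are isomorphisms.
\end{proof}

\begin{theorem}[Theorem~\ref{thm: W}, first part]\label{thm: murphy}
If $\dim X\geqslant 2$ then $\Mbar(X)$ satisfies Murphy's law.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: model}, it suffices to show that $\Def(\Zcal)$ has the singularity type of $\Def^0(\Lcal)$.

Take an element of $F_1(A)$. Apply Lemma~\ref{lem: pencil} to the triples $(l_2,l_3,l')$ and $(l_1,l',l)$ of Specification~\ref{spec: arrangement}. We find that all the deformed curves are cut out by sections of $N_A$. In particular $C_2^A,C_3^A$ are cut out by sections $u_2^A,u_3^A$ lifting $u_2,u_3$. Because $H^0(S_A,\OO)=A$, each is unique up to a scalar in $1+\mathfrak{m}$. The functor $F_2$ which also records $u_2^A,u_3^A$ is therefore smooth over $F_1$.

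Let $B$ parametrise deformations $D_0^A,\ldots,D_s^A$ together with arbitrary lifts $u_2^A,u_3^A\in H^0(S_A,N_A)$. It is smooth, by Lemma~\ref{lem: ci} and the vanishing of $H^1(S,N)$. An element of $B(A)$ defines a morphism
\[ \pi_A=[u_1^A:u_2^A:u_3^A]\colon S_A\to\PP^2_A. \]
Pulling back arrangements along $\pi_A$ gives a map
\[ B\times\Def^0(\Lcal)\to F_2 \]
and we construct its inverse.

By the same applications of Lemma~\ref{lem: pencil}, each deformed curve is cut out by an $A$-linear combination of $u_1^A,u_2^A,u_3^A$. These three sections are linearly independent modulo $\mathfrak{m}$, so the curve is the preimage of a unique line in $\PP^2_A$. Given a point $p$ of $\Lcal$, let $p^A$ be the intersection of the deformations of two lines incident with $p$. Then $\pi_A^{-1}(p^A)$ is the union of the sections $z^A$ for $z\in\pi^{-1}(p)$. In particular $p^A=\pi_A(z^A)$ lies on the deformation of every line incident with $p$. This is the required element of $\Def^0(\Lcal)$.

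Thus $F_2$ is smooth over both $\Def(\Zcal)$ and $\Def^0(\Lcal)$.
\end{proof}

\subsection{Curve targets} The ghost lemma also yields the converse.

\begin{theorem}[Theorem~\ref{thm: W}, second part]\label{thm: curves}
If $\dim X\leqslant 1$ then the smooth locus of $\Mbar(X)$ is dense. In particular, the singularity type of $\Spec\CC[\epsilon]/(\epsilon^2)$ does not appear.
\end{theorem}

\begin{proof}
Spaces of constant maps are smooth, so let $X$ be a curve and $f\colon C\to X$ a nonconstant stable map. We first simplify $f$ by a small deformation.

Using the Riemann existence theorem, move the branch points of the normalised non-contracted components away from the images of the nodes. After a finite base change, the preimages of the nodes can be followed inside their fibres, so the components still glue. Next, deform each maximal connected contracted subcurve, marked by its attaching points, to a general smooth pointed curve $(G,x_1,\ldots,x_k)$. Now $f$ is unramified on every non-contracted branch of a node, and each $G$ satisfies
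\[ h^0(\OO_G(\Sigma_jx_j))=1\qquad\text{or}\qquad h^1(\OO_G(\Sigma_jx_j))=0. \]
We show that $\Def(f)$ is smooth.

Delete the components $G$ of the first kind. This leaves a possibly disconnected stable map $f'\colon C'\to X$, marked by the set $\Sigma$ of former attaching points. By Lemma~\ref{lem: ghost}, up to a smooth factor $\Def(f)$ is the preimage of a partial diagonal under the evaluation map $\Def(f')\to X^\Sigma$. So it suffices to prove that evaluation is smooth.

Its obstruction space is the cokernel of the map
\[ \Ext^1(\Omega_{C'}(\Sigma),\OO_{C'})\to\Ext^1(f'^\star\Omega_X(\Sigma),\OO_{C'}) \]
induced by $df'$. By Serre duality this is dual to the kernel of
\[ H^0(f'^\star\Omega_X\otimes\omega_{C'}(\Sigma))\to H^0(\Omega_{C'}\otimes\omega_{C'}(\Sigma)). \]
An element $\eta$ of the kernel vanishes on the non-contracted components. On a remaining contracted component $G$ it is therefore a holomorphic differential.

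At a node of $G$ choose coordinates with $xy=0$, such that $x$ is a coordinate on $G$ and $y$ is pulled back from $X$. If $\eta|_G=a(x)\,dx$, then the image of $\eta$ is $xa(x)\,dy$ times a generator of $\omega_{C'}$. In $\Omega_{C'}$ we have $x^2dy=0$ and $x\,dy\neq 0$, so $a(0)=0$. Hence $\eta|_G$ lies in $H^0(K_G(-\Sigma_jx_j))$, which is zero since $h^1(\OO_G(\Sigma_jx_j))=0$.
\end{proof}

\section{Monoids}\label{sec: monoids}

\noindent We follow the conventions of \cite[Section~1]{CNS}.

\subsection{Types and drawings} A \textbf{tropical type} $\tau$ of map to $\Rp^n$ consists of a connected graph $\Gamma$ with legs and genus labels, a face of the orthant for each vertex, edge and leg, and a slope in $\Z^n$ for each oriented edge and leg. The \textbf{degree} of a vertex is the sum of its outgoing slopes.

The \textbf{parameters} of $\tau$ are the edge lengths $\ell_e$ and the coordinates $\ff(v)_i$ of the vertices. Here $i$ runs over the directions spanning the face of $v$, and the other coordinates are set to zero. Let $M_\tau$ be the abelian group generated by the parameters, modulo torsion and the relations
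\begin{equation}\label{eqn: continuity}
\ff(w)-\ff(v)=\ell_e\,m_e
\end{equation}
for each edge $e$ from $v$ to $w$ of slope $m_e$.

The type is \textbf{representable} if some tropical map with positive edge lengths realises it, sending each cell into the relative interior of its face. In this case the \textbf{basic monoid} $P_\tau$ is the intersection of $M_\tau$ with the cone spanned by the parameters.

Fix a toric monoid $P$ of rank $\rho\geqslant 1$. (The zero monoid is realised by a single vertex at the origin.) A \textbf{drawing} in $P^n$ is a connected graph with slopes, together with labels $\ff(v)\in P^n$ and $\ell_e\in P\setminus\{0\}$ satisfying \eqref{eqn: continuity}.

A drawing determines a type $\tau$. Each vertex has genus zero and receives the face spanned by its nonzero coordinates. Each edge receives the smallest face containing those of its endpoints. Applying a homomorphism $P\to\Rp$ which is positive away from $0$ shows that $\tau$ is representable. The labels define a homomorphism $M_\tau\to P^{\mathrm{gp}}$.

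\begin{lemma}\label{lem: drawing}
Suppose that $M_\tau$ is generated by $\rho$ elements which map to a basis of $P^{\mathrm{gp}}$, and that every extremal ray of $P$ contains the label of a parameter. Then $P_\tau\cong P$.
\end{lemma}

\begin{proof}
The first hypothesis makes $M_\tau\to P^{\mathrm{gp}}$ an isomorphism. All labels lie in $P$, so by the second hypothesis they span the same cone as $P$. Both monoids are saturated.
\end{proof}

Choose a basis $b_1,\ldots,b_\rho$ of $P^{\mathrm{gp}}$ contained in $P$. To find one, extend a primitive interior element to a basis, and add large multiples of it to the other members.

\begin{specification}\label{spec: words}
For the primitive generator $q$ of each extremal ray of $P$, fix an expression
\[ q=a_1b_{i_1}+\ldots+a_mb_{i_m},\qquad a_j\in\Z, \]
in which every index occurs, $a_1>0$, and the non-negative coefficients precede the negative ones.
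\end{specification}

Since $P$ is sharp, $q$ has a positive coordinate in the basis, so such an expression exists with $m=\rho$. Allowing repeated indices, we can alternatively arrange that all $a_j\in\{-1,0,1\}$. The partial sums
\[ s_j=a_1b_{i_1}+\ldots+a_jb_{i_j} \]
lie in $P\setminus\{0\}$, because each belongs to $b_{i_1}+P$ or to $q+P$.

\subsection{Rank two}\label{sec: rank two} We build a drawing in $P^2$. Begin with vertices $\xx_i=(b_i,0)$ for $i\in\{1,\ldots,\rho\}$. For each $q$ introduce new vertices
\[ \yy_j=(0,s_j)\quad(1\leqslant j\leqslant m),\qquad \zz_j=(b_{i_j},s_{j-1})\quad(2\leqslant j\leqslant m), \]
and write $\zz_1=\xx_{i_1}$. Join them by the following edges.
\begin{itemize}
\item \textbf{Vertical.} From $\xx_{i_j}$ to $\zz_j$ for $j\geqslant 2$, with slope $(0,1)$ and length $s_{j-1}$.
\item \textbf{Horizontal.} From $\yy_{j-1}$ to $\zz_j$ for $j\geqslant 2$, with slope $(1,0)$ and length $b_{i_j}$.
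\item \textbf{Oblique.} From $\zz_j$ to $\yy_j$ for $j\geqslant 1$, with slope $(-1,a_j)$ and length $b_{i_j}$.
\end{itemize}
\[
\begin{tikzpicture}
\draw[blue,->] (0,0) -- (3.4,0);
\draw[blue,->] (0,0) -- (0,2.9);
\draw (2.2,0) -- (2.2,1.1) -- (0,1.1);
\draw (2.2,1.1) -- (0,2.3);
\fill (2.2,0) circle (2pt) node[below]{\small$\xx_{i_j}$};
\fill (2.2,1.1) circle (2pt) node[right]{\small$\zz_j$};
\fill (0,1.1) circle (2pt) node[left]{\small$\yy_{j-1}$};
\fill (0,2.3) circle (2pt) node[left]{\small$\yy_j$};
\draw (1.55,1.95) node{\scriptsize$(-1,a_j)$};
\end{tikzpicture}
\]
The graph is connected, since every index occurs in every expression.

\begin{theorem}[Theorem~\ref{thm: X}]\label{thm: rank two}
The resulting type $\tau$ has $P_\tau\cong P$. If $P$ has $k$ extremal rays and each expression has $m=\rho$, then $\tau$ has genus $(k-1)(\rho-1)$.
\end{theorem}

\begin{proof}
We claim that the parameters $\beta_i=\ff(\xx_i)_1$ generate $M_\tau$. The relations along the vertical and horizontal edges give
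\[ \ff(\zz_j)=(\beta_{i_j},\ff(\yy_{j-1})_2) \]
and identify the lengths of these edges with the two coordinates of $\zz_j$. The relation along the oblique edge shows that its length is $\beta_{i_j}$ and that
\[ \ff(\yy_j)_2=\ff(\zz_j)_2+a_j\beta_{i_j}. \]
The claim follows by induction on $j$. The $\beta_i$ map to the $b_i$, and $\ff(\yy_m)_2$ maps to $q$, so Lemma~\ref{lem: drawing} applies.

When $m=\rho$ there are $\rho+k(2\rho-1)$ vertices and $k(3\rho-2)$ edges, which gives the stated genus.
\end{proof}

\subsection{Bounded genus} A graph with few cycles confines its parameters to a few small subspaces.

\begin{proposition}\label{prop: subspaces}
Let $\tau$ be a type of map to $\Rp^n$ of genus at most $g$, where $n\geqslant 1$ and $M_\tau$ has rank $\rho$. Then the parameters lie in a union of at most $2(\rho+ng)+g+1$ subspaces of $M_\tau\otimes\Q$, each of dimension at most $n$.
\end{proposition}

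\begin{proof}
Choose a spanning tree $T\subseteq\Gamma$. For a subtree $T'$, let $V_{T'}$ be the $\Q$-vector space presented by the parameters and relations belonging to $T'$. We obtain $M_\tau\otimes\Q$ from $V_T$ by adding some generators and at most $ng$ relations. Hence $\dim V_T\leqslant\rho+ng$. For a vertex $v$, let $W_v\subseteq V_T$ be the span of its coordinates.

Grow $T$ from a root $v_0$ by attaching one edge at a time. Call an edge \textbf{fresh} if its length is not in the span, inside $V_T$, of the parameters met earlier. There are at most $\dim V_T$ fresh edges.

Suppose that $e$ joins an old vertex $v$ to a new vertex $w$, and is not fresh. Write $T=T'\cup T''$ with $T'\cap T''=\{v\}$, where $T'$ is the branch through $e$. All earlier parameters belong to $T''$. The space $V_T$ is the pushout of $V_{T'}$ and $V_{T''}$ over $V_{\{v\}}$, so their images intersect in $W_v$. It follows that $\ell_e\in W_v$, and then $W_w\subseteq W_v$ by \eqref{eqn: continuity}.

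Consequently every parameter of $T$ lies in $W_{v_0}$, or in one of the spaces $\Q\ell_e$ and $W_w$ attached to a fresh edge. Take the images of these spaces in $M_\tau\otimes\Q$, and add $\Q\ell_e$ for each of the at most $g$ edges outside $T$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm: Y}]\label{thm: bounded genus}
If $n\geqslant\rho$, every toric monoid of rank $\rho$ is the basic monoid of a representable type of map to $\Rp^n$ of genus zero. If $\rho\geqslant 3$ and $1\leqslant n<\rho$, then for each $g$ some toric monoid of rank $\rho$ is not the basic monoid of any representable type of map to $\Rp^n$ of genus at most $g$.
\end{theorem}

\begin{proof}
For the first statement we may take $n=\rho$, setting any further coordinates to zero. Use expressions with $m=\rho$ in Specification~\ref{spec: words}, and let $K$ be a positive common multiple of their leading coefficients. Write $\mathbf{e}_1,\ldots,\mathbf{e}_\rho$ for the standard basis of $\Z^\rho$.

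Place a root at $(Kb_1,\ldots,Kb_\rho)$. For each $i$ attach an edge of slope $-K\mathbf{e}_i$ and length $b_i$, and denote its length parameter by $\beta_i$. For each $q$ attach to the root a path with edges indexed by $j\in\{2,\ldots,\rho\}$, where the $j$th has length $b_{i_j}$ and slope
\[ -K\mathbf{e}_{i_j}+(Ka_j/a_1)\,\mathbf{e}_{i_1}. \]
After this edge the coordinates $i_2,\ldots,i_j$ vanish, coordinate $i_1$ equals $(K/a_1)s_j$, and the others are unchanged. We thus have a drawing of a tree in $P^\rho$, and the path ends at a vertex with coordinate $(K/a_1)q$.

In $M_\tau$ the root has coordinates $K\beta_i$. The length $\ell$ of the $j$th edge of a path satisfies $K\ell=K\beta_{i_j}$, so $\ell=\beta_{i_j}$ since $M_\tau$ is torsion-free. Hence the $\beta_i$ generate $M_\tau$, and Lemma~\ref{lem: drawing} applies.

For the second statement, let $P$ be the monoid of lattice points in the cone spanned by
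\[ (1,t,\ldots,t^{\rho-1}),\qquad t\in\{1,\ldots,k\}. \]
Since $\rho\geqslant 3$, the polynomials $(t-t_0)^2$ define linear functionals showing that all $k$ vectors are extremal. Any $\rho$ of the vectors are linearly independent. A subspace of dimension at most $n<\rho$ therefore contains at most $n$ of them.

If $P\cong P_\tau$ then every extremal ray contains a parameter, so Proposition~\ref{prop: subspaces} gives
\begin{equation}\label{eqn: bound}
k\leqslant n\big(2(\rho+ng)+g+1\big).
\end{equation}
This fails for large $k$.
\end{proof}

\section{Lifting}\label{sec: lifting}

\noindent Put $\Acal=[\mathbb{A}^1/\Gm]$ and let $\Mfrak$ be the stack of basic prestable logarithmic maps to $\Acal^2$. It is logarithmically smooth \cite[Proposition~1.6.1]{AW}. By Kato's chart criterion \cite{Kato}, a point with basic monoid $P$ has a smooth neighbourhood $U\to\Mfrak$ admitting a strict smooth morphism
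\begin{equation}\label{eqn: chart}
U\to\Spec\CC[P]
\end{equation}
which sends the point to the origin.

A logarithmic map $C\to\Acal^2$ is a pair of piecewise-linear functions $\alpha_1,\alpha_2$ on the tropicalisation of $C$. These give line bundles with sections $(L_1,\sigma_1)$ and $(L_2,\sigma_2)$. On a component $C_v$, the bundle $L_i$ is that of the divisor of special points weighted by the outgoing slopes of $\alpha_i$. The section $\sigma_i$ cuts out this divisor if $\alpha_i(v)=0$, and vanishes on $C_v$ otherwise.

The morphism $(\PP^r|H_1+H_2)\to\Acal^2$ is strict. A lift to $\PP^r$ therefore consists of
\begin{enumerate}
\item an isomorphism $L_2\cong L_1$;
\item sections $\sigma_3,\ldots,\sigma_{r+1}$ of $L_1$ such that $\sigma_1,\ldots,\sigma_{r+1}$ have no common zero.
\end{enumerate}
This description of lifts is used for one hyperplane in genus zero in \cite[proof of Theorem~1.1]{KNSZ}. With two hyperplanes and positive genus both steps can be obstructed, and we treat them in turn.

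\subsection{Adding legs} Fix $P\neq 0$. Take the type of Section~\ref{sec: rank two}, built from expressions with all $a_j\in\{-1,0,1\}$. In particular $a_1=1$. Let $\val(v)$ be the number of edges at $v$. We attach legs as follows.
\begin{itemize}
\item At $\xx_i$ the outgoing slopes sum to $(-c,\val(\xx_i))$ for some $c\geqslant 0$. Add $\val(\xx_i)+c$ legs of slope $(1,0)$.
\item At $\yy_j$ they sum to $(\val(\yy_j),-a_j)$. Add $\val(\yy_j)+a_j$ legs of slope $(0,1)$.
\item At $\zz_j$ with $j\geqslant 2$ they sum to $(-2,a_j-1)$. Add two legs of slope $(1,0)$ and $1-a_j$ legs of slope $(0,1)$.
\end{itemize}
The new type is still representable with basic monoid $P$. We call the $\xx_i$ and $\yy_j$ \textbf{outer} vertices; they have degree $(\val(v),\val(v))$. The remaining \textbf{inner} vertices have degree $(0,0)$, and no two of them are adjacent.

\subsection{Matching the line bundles} Let $C$ be a marked curve with dual graph $\Gamma$ and rational components. Write $g$ for its genus and $E$ for its set of nodes.

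For $c\in\Gm^E$, equip $C$ with the logarithmic structure over $(\Spec\CC,P)$ in which the node $e$ has equation $xy=c_et^{\ell_e}$. Here $p\mapsto t^p$ is a fixed chart for the base. The drawing defines $\alpha_1,\alpha_2$, and the resulting map is basic by Theorem~\ref{thm: rank two}. For a single $c$ this is the construction of \cite[Section~1.5]{CNS}. Letting $c$ vary gives a morphism
\begin{equation}\label{eqn: torus}
\Gm^E\to\Mfrak
\end{equation}
into a single logarithmic stratum. The bundle $L_1\otimes L_2^{-1}$ has degree zero on every component.

\begin{lemma}\label{lem: jacobian}
The morphism $\Gm^E\to\Pic^0(C)$ sending $c$ to $L_1\otimes L_2^{-1}$ is smooth and surjective.
\end{lemma}

\begin{proof}
Suppose that $\alpha=\alpha_1-\alpha_2$ has slope $\mu$ along an edge $e$ from $v$ to $w$. Near the node, $\alpha$ lifts to the monomial
\[ t^{\alpha(v)}x^{\mu}=c_e^{\mu}\,t^{\alpha(w)}y^{-\mu}. \]
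So the restrictions of $L_1\otimes L_2^{-1}$ to the components do not depend on $c$, while the gluing at $e$ is scaled by $c_e^{\pm\mu}$.

Each oblique edge ends at a vertex $\yy_j$ which meets no other oblique edge. The oblique edges therefore form a forest, and we extend it to a spanning tree. The gluings at the other $g$ edges identify $\Pic^0(C)$ with $\Gm^g$. These edges are horizontal or vertical, so have $\mu=\pm1$. Once the coordinates $c_e$ on the tree are fixed, our morphism is thus an isomorphism.
\end{proof}

Choose $c$ with $L_1\cong L_2$, and let $\xi\in\Mfrak$ be its image. Near $\xi$, the bundle $L_1\otimes L_2^{-1}$ defines a section of the relative generalised Jacobian. Let $\Dfrak\subseteq\Mfrak$ be its zero locus, with the restricted logarithmic structure.

\begin{proposition}\label{prop: D}
The stack $\Dfrak$ is logarithmically smooth at $\xi$.
\end{proposition}

\begin{proof}
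The generalised Jacobian is smooth of relative dimension $g$. Hence on $U$ the locus $\Dfrak$ is cut out by $g$ functions, pulled back from fibre coordinates along the zero section. \'Etale locally, \eqref{eqn: torus} lifts to the fibre of \eqref{eqn: chart} over the origin. By Lemma~\ref{lem: jacobian}, the $g$ functions have independent differentials on this fibre. The induced morphism
\[ U\to\Spec\CC[P]\times\mathbb{A}^g \]
is therefore smooth at our point. Restrict it over $0\in\mathbb{A}^g$.
\end{proof}

\subsection{Choosing the sections} It remains to carry out step (2) at $\xi$.

\begin{lemma}\label{lem: sections}
We have $H^1(C,L_1)=0$. Moreover, $L_1$ has a section which is nonzero at every common zero of $\sigma_1$ and $\sigma_2$.
\end{lemma}

\begin{proof}
Let $R\subseteq C$ be the reduced union of the inner components and the nodes. It is a disjoint union of points and copies of $\PP^1$, and $L_1|_R$ is trivial. On the component of $\xx_i$ the section $\sigma_2$ vanishes only at nodes, and on the component of $\yy_j$ the same holds for $\sigma_1$. So $R$ contains all the common zeros.

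Consider the exact sequence
\[ 0\to\bigoplus_{v\text{ outer}}L_1|_{C_v}(-\text{nodes})\to L_1\to L_1|_R\to 0. \]
Since $L_1$ has degree $\val(v)$ on an outer component, each summand on the left is $\OO_{\PP^1}$. It follows that $H^1(C,L_1)=0$, and that a trivialising section of $L_1|_R$ extends to $C$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm: Z}]\label{thm: lifting}
For $r\geqslant 2$ and every toric monoid $P$, the space $\Mbar(\PP^r|H_1+H_2)$ has a logarithmically smooth point with basic monoid $P$, at which all contact orders are $(1,0)$ or $(0,1)$.
\end{theorem}

\begin{proof}
If $P=0$, take a general line. Otherwise, fix an isomorphism $L_2\cong L_1$ at $\xi$. Let $\sigma_3$ be the section provided by Lemma~\ref{lem: sections}, and choose any further sections arbitrarily. This lifts $\xi$ to $\PP^r$. The lift is stable, because outer components have positive degree and inner components contain three nodes.

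Near $\xi$, the isomorphisms in (1) form a $\Gm$-torsor over $\Dfrak$. Since $H^1(C,L_1)=0$, the sections in (2) form an open subset of a vector bundle over this torsor. Stability is an open condition. Near our point, $\Mbar(\PP^r|H_1+H_2)$ is therefore strict and smooth over $\Dfrak$, and Proposition~\ref{prop: D} completes the proof.
\end{proof}

\end{document}
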